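# A short proof of the Gromov–Hausdorff convergence of quantised intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotfredsen, Kaad and Kyed computed the spectral metric on the quantised interval in the Podleś sphere. They showed that it varies continuously in $q$ and converges to an interval of length $\pi$ as $q\to1$. We give a short proof of these results from the commutator of the Dirac operator with a single generator. The main observation is that Jackson's $q$-derivative becomes a bounded operator when it is composed, on either side, with multiplication by $x$. Our proof also gives the exact Gromov–Hausdorff distance to the limit.

## 1. Statements and previous work

### Setting

We use the conventions of [1, 8]. Fix $q\in(0,1)$. The $C^*$-algebra $SU_q(2)$ is the universal unital $C^*$-algebra with generators $a,b$ and relations
$$ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad a^*a+q^2bb^*=1=aa^*+bb^*.$$
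The element $A=b^*b$ of the Podleś sphere has spectrum
$$X_q=\{0\}\cup\{x_k:k\ge0\},\qquad x_k=q^{2k},$$
by [11, Proposition 4]. This set is the *quantised interval*.

Let $D$ be the Dąbrowski–Sitarz Dirac operator [5], recalled in Section 2. Inner products are linear in the second variable. For $f\in C(X_q)$ and $\eta,\xi\in\operatorname{Dom}D$, put
$$\omega_f(\eta,\xi)=\langle D\eta,f(A)\xi\rangle-\langle\eta,f(A)D\xi\rangle .$$
Let $L(f)\in[0,\infty]$ be the supremum of $|\omega_f(\eta,\xi)|$ over unit vectors in $\operatorname{Dom}D$. This is the seminorm $L_{D_q}(f(A))$ of [8], that is, the norm of $[D,f(A)]$, defined for all continuous $f$. It induces the metric
$$d_q(x,y)=\sup\{|f(x)-f(y)|:f\in C(X_q),\ L(f)\le1\}.$$

Define
$$\ell_k=\ell_k(q)=\frac{(1-q^2)q^k}{\sqrt{1-q^{2k+2}}}.$$
Then $\ell_0=\sqrt{1-q^2}$ and $0<\ell_k\le q^k\ell_0$. We can therefore define a continuous function $s\colon X_q\to\mathbb R$ by
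$$s(x_n)=\sum_{k\ge n}\ell_k,\qquad s(0)=0 .$$

### Results

**Theorem A** (Gotfredsen–Kaad–Kyed [8]). *We have $d_q(x,y)=|s(x)-s(y)|$. That is,*
$$d_q(x_m,x_n)=\sum_{k=m}^{n-1}\ell_k\quad(m<n),\qquad d_q(x_n,0)=\sum_{k=n}^\infty\ell_k .$$
*Moreover, for every $f\in C(X_q)$, $L(f)$ is the Lipschitz constant of $f$ with respect to $d_q$, whether finite or infinite.*

**Theorem B** (Gotfredsen–Kaad–Kyed [8]). *The spaces $(X_q,d_q)$ depend continuously on $q\in(0,1)$ in the Gromov–Hausdorff distance. As $q\to1$ they converge to $[-\frac\pi2,\frac\pi2]$ with its standard metric.*

Our proof of Theorem B gives the following sharpening, which I have not found in the literature.

**Theorem C.** *For every $q\in(0,1)$,*
$$\operatorname{dist}_{GH}\big((X_q,d_q),[-\tfrac\pi2,\tfrac\pi2]\big)=\frac12\Big(\pi-\sum_{k\ge0}\ell_k\Big).$$
*This number lies between $\frac12\arccos q$ and $\arccos q$, so the exact order of convergence is $\sqrt{1-q}$.*

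### Previous work

The simplest proof of Theorems A and B known to me is the original one [8]. Its proof of Theorem A has five steps.

1. It imports [1, Lemma 5.3], which says that each spectral projection $\chi_{\{x_k\}}(A)$ is Lipschitz and computes its commutator with $D$. That lemma is proved by strong induction, using a recursive limit formula for the projections and closedness of the derivation.
2. It computes $L$ on finite linear combinations of these projections.
3. It multiplies a general bounded commutator by finite sums of the projections and computes the result.
4. It removes these cut-offs by strong convergence, using the values of the Haar state on the projections.
5. It proves a uniform bound for the Lipschitz constants of sharp truncations and applies lower semicontinuity.

Theorem B is then obtained from an integral comparison for the diameter and two $\varepsilon$-arguments.

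Later, Aguilar, Kaad and Kyed proved quantum Gromov–Hausdorff convergence of the whole Podleś sphere, using a quantum Berezin transform [2, 3]. Mikkelsen and Kaad used difference quotients on the quantised interval to study quantum projective spaces [9].

### What is new

We replace all five steps by two identities, (4) and (5) below. Each holds for every continuous function, is immediate from the Weierstrass theorem, and gives one of the two inequalities needed to compute $L$. Thus we need neither the lemma on spectral projections, nor strong limits, nor values of the Haar state, nor the truncation estimate. We also do not use the theorem of [1] that the Podleś sphere is a compact quantum metric space. For the limit $q\to1$, one telescoping inequality gives both convergence and Theorem C.

Several ideas come from earlier work. The formula for $[D,A^n]$ is part of [1, Lemma 5.1], and we repeat its one-line proof. Approximation by truncations, the embedding in $\mathbb R$, the geometric majorant for $\ell_k$ and the arcsine all appear in [8]. Summing the lengths of consecutive edges is standard in computations of spectral distances [4, 6, 7].

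## 2. The Dirac operator

We recall the construction of [5] as presented in [1, Section 3]. Grade the $*$-algebra generated by $a,b$ by giving $a,b$ degree $1$ and $a^*,b^*$ degree $-1$. Let $\mathcal A_n$ be the part of degree $n$. Let $H_\pm$ be the closure of $\mathcal A_{\pm1}$ in the GNS space of the Haar state, which is faithful [10]. The Podleś sphere acts on $H_+\oplus H_-$ by left multiplication.

The self-adjoint operator $D$ is the closure of an odd operator on $\mathcal A_1\oplus\mathcal A_{-1}$. Its domain is a direct sum $\mathcal D_+\oplus\mathcal D_-$ and is preserved by $A$. On $\mathcal A_1$ it is the restriction of a linear map $E$ satisfying
$$E(b)=q^{-1}a^*,\qquad E(b^*)=0,\qquad E(uv)=q^{n/2}E(u)v+q^{-m/2}uE(v)$$
for $u\in\mathcal A_m$ and $v\in\mathcal A_n$.

Hence $E(A)=q^{-1/2}b^*a^*$, and $E(A\xi)=b^*a^*\xi+AE(\xi)$ for $\xi\in\mathcal A_1$. Let $T\colon H_+\to H_-$ be left multiplication by $b^*a^*$. Passing to the closure, and using $a^*A=q^2Aa^*$ and $a^*a=1-q^2A$, we obtain
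$$DA-AD=T\ \text{ on }\mathcal D_+,\qquad TA=q^2AT,\qquad TT^*=A(1-q^2A)\ \text{ on }H_-. \tag{1}$$

Each $x_k$ is an eigenvalue of $A$ on $H_-$. Indeed, the vector $\chi_{\{x_k\}}(A)b^*$ is nonzero, because $\chi_{\{x_k\}}(A)b^*b=x_k\chi_{\{x_k\}}(A)\ne0$ and the Haar state is faithful.

Nothing else about the quantum group will be used.

## 3. Proof of Theorem A

Introduce Jackson's derivative and a sequence of positive weights:
$$(\delta f)(x)=\frac{f(x)-f(q^2x)}{(1-q^2)x}\quad(x\ne0),\qquad w_k=\sqrt{x_k(1-q^2x_k)} .$$
For $f\in C(X_q)$, set
$$\Lambda(f)=\sup_{k\ge0}w_k|(\delta f)(x_k)|=\sup_{k\ge0}\frac{|f(x_k)-f(x_{k+1})|}{\ell_k}\in[0,\infty]. \tag{2}$$

**Proposition.** *For every $f\in C(X_q)$ we have $L(f)=\Lambda(f)$.*

*Proof.* Let $N(f)$ be the supremum of $|\omega_f(\eta,\xi)|$ over unit vectors $\eta\in\mathcal D_-$ and $\xi\in\mathcal D_+$. Since $D$ is odd, the form $\omega_f$ is off-diagonal, and its other corner is $\omega_f(\xi,\eta)=-\overline{\omega_{\bar f}(\eta,\xi)}$. Hence $L(f)=\max\{N(f),N(\bar f)\}$. As $\Lambda(\bar f)=\Lambda(f)$, it suffices to prove $N=\Lambda$.

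*Two identities.* Fix $\eta\in\mathcal D_-$ and $\xi\in\mathcal D_+$. By (1) and the Leibniz rule,
$$[D,A^n]\xi=\sum_{j=0}^{n-1}A^{n-1-j}TA^j\xi=\frac{1-q^{2n}}{1-q^2}A^{n-1}T\xi\qquad(n\ge1).$$
So for every polynomial $p$,
$$\omega_p(\eta,\xi)=\langle\eta,(\delta p)(A)T\xi\rangle . \tag{3}$$

The operator $\delta$ is unbounded, but the formulas
$$(x\,\delta g)(x)=\frac{g(x)-g(q^2x)}{1-q^2},\qquad \big(\delta(xg)\big)(x)=\frac{g(x)-q^2g(q^2x)}{1-q^2}$$
define bounded operators on $C(X_q)$. It follows that, for every $g\in C(X_q)$,
$$\omega_g(A\eta,\xi)=\langle\eta,(x\,\delta g)(A)\,T\xi\rangle, \tag{4}$$
$$\omega_{xg}(\eta,\xi)=\langle\eta,\big(\delta(xg)\big)(A)\,T\xi\rangle . \tag{5}$$
Indeed, for polynomial $g$ these are instances of (3). For fixed $\eta,\xi$, all four sides are continuous in $g$ in the supremum norm, so the Weierstrass theorem applies.

*Proof that $\Lambda(f)\le N(f)$.* We may assume $N(f)<\infty$. By (4),
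$$|\langle\eta,(x\,\delta f)(A)\,T\xi\rangle|\le N(f)\,\|A\eta\|\,\|\xi\| .$$
Only bounded operators occur here, so the inequality extends to all $\eta\in H_-$ and $\xi\in H_+$. Take a unit vector $\eta$ with $A\eta=x_k\eta$, and take $\xi=T^*\eta$. By (1), $T\xi=w_k^2\eta$ and $\|\xi\|=w_k$. The inequality becomes
$$x_k\,|(\delta f)(x_k)|\,w_k^2\le N(f)\,x_kw_k .$$
Divide by $x_kw_k$ and take the supremum over $k$.

*Proof that $N(f)\le\Lambda(f)$.* Put $f_n(x)=f(\max\{x,x_n\})-f(x_n)$. This function vanishes near $0$, so it has the form $xg$ with $g\in C(X_q)$. Its derivative $\delta f_n$ equals $\delta f$ at $x_0,\dots,x_{n-1}$ and vanishes elsewhere. By the $C^*$-identity and (1),
$$\|(\delta f_n)(A)T\|^2=\big\|\,|\delta f_n|^2(A)\,A(1-q^2A)\big\|_{B(H_-)}\le\Lambda(f)^2 .$$
So (5) gives $|\omega_{f_n}(\eta,\xi)|\le\Lambda(f)$ for unit vectors $\eta\in\mathcal D_-$ and $\xi\in\mathcal D_+$. Now $f_n\to f-f(0)$ uniformly, and $\omega_c=0$ for constants $c$. Letting $n\to\infty$ gives $|\omega_f(\eta,\xi)|\le\Lambda(f)$. ∎

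*Proof of Theorem A.* Suppose $L(f)<\infty$. By the Proposition and (2), $|f(x_k)-f(x_{k+1})|\le L(f)\ell_k$ for all $k$. Summing, and using continuity at $0$, gives
$$|f(x)-f(y)|\le L(f)\,|s(x)-s(y)|\qquad(x,y\in X_q). \tag{6}$$
Thus $d_q(x,y)\le|s(x)-s(y)|$. Equality holds because $L(s)=\Lambda(s)=1$.

By (6), the Lipschitz constant of any $f\in C(X_q)$ is at most $L(f)$. Testing on the pairs $(x_k,x_{k+1})$ shows that it is at least $\Lambda(f)=L(f)$. ∎

## 4. Proof of Theorems B and C

By Theorem A, $s$ identifies $(X_q,d_q)$ with the set $Y_q=s(X_q)\subset[0,s(1)]$. This set contains both endpoints, and its gaps have lengths $\ell_k\le\ell_0$.

*Continuity.* For $p,q\in(0,1)$, match the $n$-th points of $Y_p$ and $Y_q$, and match $0$ with $0$. This gives
$$\operatorname{dist}_{GH}\big((X_p,d_p),(X_q,d_q)\big)\le\sum_{k\ge0}|\ell_k(p)-\ell_k(q)| .$$
Each $\ell_k$ is continuous, and $\ell_k(p)\le r^k$ whenever $p\le r<1$. By dominated convergence, the right-hand side tends to $0$ as $p\to q$.

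*Distance to the interval.* Put
$$\theta_k=2\arcsin(q^k),\qquad m_k=(q^k-q^{k+1})\arcsin'(q^{k+1}),$$
so that $\ell_k=(1+q)m_k$. Since $\arcsin'$ is increasing on $[0,1)$ and $2q\le1+q\le2$,
$$\theta_{k+1}-\theta_{k+2}\ \le\ 2q\,m_k\ \le\ \ell_k\ \le\ 2m_k\ \le\ \theta_k-\theta_{k+1}.$$
Summing over $k\ge n$ gives
$$\theta_{n+1}\le s(x_n)\le\theta_n . \tag{7}$$

Write $\varepsilon=\frac12(\pi-s(1))$ and $\alpha=\arccos q$. Then $\theta_1=\pi-2\alpha$ and $\ell_0=\sin\alpha\le\alpha$. By (7) with $n=0$ and $n=1$,
$$\pi-2\alpha\ \le\ s(1)\ =\ \ell_0+s(x_1)\ \le\ \pi-\alpha .$$
Therefore
$$\tfrac12\ell_0\le\tfrac12\alpha\le\varepsilon\le\alpha .$$

The interval $[-\varepsilon,s(1)+\varepsilon]$ has length $\pi$ and contains $Y_q$. Each of its points lies within $\varepsilon$ of $Y_q$, because every gap of $Y_q$ has length at most $\ell_0\le2\varepsilon$. Hence
$$\operatorname{dist}_{GH}\big((X_q,d_q),[-\tfrac\pi2,\tfrac\pi2]\big)\le\varepsilon\le\arccos q .$$
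The right-hand side tends to $0$ as $q\to1$, which completes the proof of Theorem B.

Finally, the Gromov–Hausdorff distance between two compact metric spaces is at least half the difference of their diameters, by the triangle inequality. Here that lower bound is exactly $\varepsilon$. Since $\frac12\alpha\le\varepsilon\le\alpha$ and $\alpha\sim\sqrt{2(1-q)}$ as $q\to1$, Theorem C follows. ∎

## References

1. K. Aguilar and J. Kaad, *The Podleś sphere as a spectral metric space*, J. Geom. Phys. 133 (2018). arXiv:1803.03027.
2. K. Aguilar, J. Kaad and D. Kyed, *The Podleś spheres converge to the sphere*, Comm. Math. Phys. 392 (2022). arXiv:2102.12761.
3. K. Aguilar, J. Kaad and D. Kyed, *Polynomial approximation of quantum Lipschitz functions*. arXiv:2104.04317.
4. E. Cagnache, F. D'Andrea, P. Martinetti and J.-C. Wallet, *The spectral distance on the Moyal plane*. arXiv:0912.0906.
5. L. Dąbrowski and A. Sitarz, *Dirac operator on the standard Podleś quantum sphere*, Banach Center Publ. 61 (2003). arXiv:math/0209048.
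6. F. D'Andrea, F. Lizzi and J. C. Várilly, *Metric properties of the fuzzy sphere*. arXiv:1209.0108.
7. A. Dimakis and F. Müller-Hoissen, *Connes' distance function on one-dimensional lattices*. arXiv:q-alg/9707016.
8. T. Gotfredsen, J. Kaad and D. Kyed, *Gromov–Hausdorff convergence of quantised intervals*, J. Math. Anal. Appl. 500 (2021). arXiv:2007.09694.
9. M. H. Mikkelsen and J. Kaad, *Spectral metrics on quantum projective spaces*. arXiv:2310.04052.
10. G. Nagy, *On the Haar measure of the quantum $SU(N)$ group*, Comm. Math. Phys. 153 (1993).
11. P. Podleś, *Quantum spheres*, Lett. Math. Phys. 14 (1987), 193–202.
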